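\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathcal{G}_q(k,n)}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Subspace Codes based on Subspace Polynomials:\\
A Short Proof of the Silberstein--Trautmann Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the lower bound of
Silberstein and Trautmann for codes of constant dimension $k$ and minimum
injection distance $k-1$. One formula involving subspace polynomials replaces
the graph matchings, Ferrers diagram codes and pending blocks of the original
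proof. The bound is obtained over every finite field, so the original
condition on the field size is not needed. The same formula determines the
largest size of a code of dimension $2d-1$ and minimum injection distance $d$
which contains a lifted MRD code.
\end{abstract}

\section{Introduction}

For a prime power $q$ and integers $0\leq k\leq n$, we write $\Gr$ for the
Grassmannian, whose elements are the $k$-dimensional subspaces of $\F_q^n$.
Their number is the Gaussian coefficient $\Gauss{n}{k}$. The \emph{injection
distance} of $X,Y\in\Gr$ is
\[
d_I(X,Y)=k-\dim(X\cap Y),
\]
which is half of their subspace distance. An $(n,M,d,k)_q$ \emph{code} is a
set of $M$ elements of $\Gr$ with minimum injection distance $d$, and
$A_q(n,d,k)$ is the largest $M$ for which such a code exists. In particular,
distance at least $k-1$ means that any two codewords meet in dimension at
most one.

K\"otter and Kschischang~\cite{KK} introduced these constant dimension codes
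for error correction in random network coding. The basic examples are the
lifted maximum rank distance (MRD) codes~\cite{KK,SKK}. They were enlarged by
the multilevel construction~\cite{ES09}, then by pending
dots~\cite{TR,ES13}, and then by the pending blocks of Silberstein and
Trautmann~\cite{ST}. The main theorem of~\cite{ST} (Theorem~19 and
Corollary~20 there) provides an $(n,M,k-1,k)_q$ code which contains a lifted
MRD code and has cardinality
\begin{equation}\label{eq:M}
M=q^{2(n-k)}+\sum_{j=3}^{k-1}q^{2(n-\sum_{i=j}^{k}i)}+\Gauss{n-s}{2},
\qquad s=\sum_{i=3}^k i=\frac{k^2+k-6}{2}.
\end{equation}
Its hypotheses are $k\geq4$, $n-s\geq k+2$, and a condition on the field size
which is equivalent to $n-s\leq q^2+q+2$. The theorem is recorded with these
hypotheses in the survey~\cite[Theorem~5.35]{KurzSurvey}, and we know of no
proof other than the original one.

In this paper we construct a code with the same properties under the weaker
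hypotheses
\[
k\geq3,\qquad n-s\geq k,\qquad q\text{ arbitrary}.
\]
The powers of $q$ in~\eqref{eq:M} count the codewords of lifted MRD codes,
and here we follow~\cite{ST}. The difficulty lies in the last term, which
requires one codeword for every $2$-dimensional subspace $L$ of
$\F_{q^{n-s}}$. We use the fact that $L$ is the kernel of a polynomial
\[
P_L(x)=x^{q^2}+ax^q+bx,
\]
and take as its codeword a suitable part of the graph of $P_L$. If two such
graphs meet over $x$, then $x$ is a root of $P_L-P_{L'}$. This difference has
degree at most $q$, and so the two codewords meet in dimension at most one.
All pairs $L,L'$ are covered by this one argument.

Section~\ref{sec:prelim} proves the two standard facts that we need and
discusses earlier work. The construction and its proof are in
Section~\ref{sec:main}. Section~\ref{sec:odd} applies the same idea to other
distances, Section~\ref{sec:compare} compares code sizes, and
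Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries and Related Work}\label{sec:prelim}

Dimensions, linear maps and spans $\spn{\cdot}$ are always taken over $\F_q$.

\subsection{Subspace Polynomials and Lifted MRD Codes}

Let $F$ be a finite extension field of $\F_q$. A \emph{linearized polynomial}
over $F$ has the form $f(x)=\sum_{i=0}^r a_ix^{q^i}$, and its
\emph{$q$-degree} is $r$ if $a_r\neq0$. It defines a linear map $F\to F$.
Counting roots shows that
\begin{equation}\label{eq:roots}
\dim\ker f\leq r\qquad\text{if $f$ is nonzero and has $q$-degree at most $r$.}
\end{equation}
The following lemma goes back to Ore~\cite{Ore}.

\begin{lem}\label{lem:poly}
Every $r$-dimensional subspace $L$ of $F$ is the kernel of a monic linearized
polynomial $P_L$ of $q$-degree $r$, called its \emph{subspace polynomial}. If
$L\neq L'$ both have dimension $r$, then the solutions $x\in F$ of
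$P_L(x)=P_{L'}(x)$ form a subspace of dimension at most $r-1$.
\end{lem}

\begin{proof}
For $L=\{0\}$ take $P_L(x)=x$. For $L=K\oplus\spn{b}$ put $c=P_K(b)\neq0$ and
$P_L=P_K^q-c^{q-1}P_K$. Then $P_L(x)=0$ if and only if $P_K(x)\in\spn{c}$,
that is, if and only if $x\in L$. For the second claim, $P_L-P_{L'}$ is
nonzero because the two kernels differ, and it has $q$-degree at most $r-1$
because the leading terms cancel. Now apply~\eqref{eq:roots}.
\end{proof}

The next lemma describes the lifted Gabidulin codes~\cite{Del,Gab,KK,SKK},
which are the standard lifted MRD codes.

\begin{lem}\label{lem:mrd}
Let $\dim A=k\leq N=\dim W$ and $1\leq r\leq k$. Then $A\oplus W$ contains a
code of $q^{rN}$ subspaces of dimension $k$, with minimum injection distance
$k-r+1$, all of which meet $W$ trivially.
\end{lem}

\begin{proof}
Identify $W$ with $\F_{q^N}$ and fix an injective linear map $\iota:A\to W$.
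For each of the $q^{rN}$ polynomials $f=\sum_{i=0}^{r-1}a_ix^{q^i}$ over
$\F_{q^N}$ let $Y_f=\{a+f(\iota(a)):a\in A\}$. Then $\dim Y_f=k$ and
$Y_f\cap W=\{0\}$. For $f\neq g$, the space $Y_f\cap Y_g$ is isomorphic to
$\iota(A)\cap\ker(f-g)$, which has dimension at most $r-1$
by~\eqref{eq:roots}. Equality holds for $g=0$ and $f=P_K$, where $K$ is an
$(r-1)$-dimensional subspace of $\iota(A)$.
\end{proof}

\subsection{Related Work}

The proof in~\cite{ST} is a recursion on $k$, which starts from the pending
dots construction of Etzion and Silberstein~\cite{ES13} for $k=3$. The
$2$-dimensional subspaces are sorted by their pairs of pivots, and these
pairs are grouped by a (near) one-factorization of a complete graph. A
Ferrers diagram rank-metric code separates subspaces with equal pivots.
Pending blocks, filled in three different ways, separate the others. There is
room for only $q^2+q+1$ matchings, and this causes the condition on the field
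size. We use none of these tools. We do keep the block lengths
$k,k-1,\ldots,3$ of~\cite{ST} and, up to the choice of coordinates, its
arrangement of the lifted MRD subcodes.

Subtracting two subspace polynomials is a known device. Ben-Sasson, Etzion,
Gabizon and Raviv~\cite{BEGR} use it to bound the intersection of their
kernels, and Wachter-Zeh~\cite{WZ} uses it to produce many Gabidulin
codewords near a given word. Ai, Honold and Liu~\cite{AHL} work in the
product of a finite field with one of its subspaces, as we do, and use
subspace polynomials to analyze a different construction for $k=3$. The
problem of extending subspaces of a fixed space to codewords is studied by
Heinlein~\cite{Hei}, by Kurz~\cite{KurzNote}, and by Alfarano, Neri and
Toesca~\cite{ANT}. Their methods include computer search, partial spreads,
graph colorings and field reduction. We have not found in the literature the
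step taken here, which is to extend $L$ inside the graph of $P_L$.

\section{Construction for $(n,M,k-1,k)_q$ Codes}\label{sec:main}

Let $k\geq3$ and $m:=n-s\geq k$, with $s$ as in~\eqref{eq:M}. Put
$F=\F_{q^m}$, fix linearly independent $z_1,\ldots,z_k\in F$, and let
$Z_i=\spn{z_1,\ldots,z_i}$. Our ambient space is
\[
V=Z_k\times Z_{k-1}\times\cdots\times Z_3\times F,
\]
which has dimension $s+m=n$. Its vectors are written $v=(u_k,\ldots,u_3,x)$.
The construction needs one more lemma.

\begin{lem}\label{lem:choice}
Every subspace $H$ of codimension $2$ in $F$ contains linearly independent
vectors $t_3,\ldots,t_k$ such that $t_i\in Z_i$ for all $i$, and
$t_i\notin\spn{z_j}$ whenever $3\leq j<i$.
\end{lem}

\begin{proof}
Choose the vectors in order. The space $H\cap Z_i$ has at least $q^{i-2}$
elements. The vector $t_i$ must avoid $\spn{t_3,\ldots,t_{i-1}}$ and the
nonzero multiples of $z_3,\ldots,z_{i-1}$. This excludes at most
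$q^{i-3}+(q-1)(i-3)$ elements, which is less than $q^{i-2}$ because
$i-3<q^{i-3}$.
\end{proof}

\noindent\textbf{Construction A.}
The code is made up of levels $\C_k,\ldots,\C_3,\C_2$.

\emph{Levels $3\leq j\leq k$:} Define
\begin{align*}
A_j&=\{v\in V: u_i\in\spn{z_j}\text{ for }i>j,\quad
        u_i=0\text{ for }i<j,\quad x=0\},\\
W_j&=\{v\in V: u_i=0\text{ for }i\geq j\}.
\end{align*}
Then $A_j\cap W_j=\{0\}$, $\dim A_j=(k-j)+j=k$, and
$\dim W_j=n-\sum_{i=j}^k i\geq k$. Let $\C_j$ be the lifted MRD code in
$A_j\oplus W_j$ given by Lemma~\ref{lem:mrd} with $r=2$.

\emph{Level $2$:} For each $2$-dimensional subspace $L$ of $F$, the image
$H=P_L(F)$ has codimension $2$. Choose $t_3,\ldots,t_k\in H$, depending on
$L$, by Lemma~\ref{lem:choice}, and put
\begin{equation}\label{eq:XL}
X_L=\{v\in V: u_i\in\spn{t_i}\text{ for all }i,\quad
      u_3+\cdots+u_k=P_L(x)\}.
\end{equation}
Let $\C_2$ consist of all the spaces $X_L$.

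\emph{Code:} Let $\C=\C_2\cup\C_3\cup\cdots\cup\C_k$.

\begin{thm}\label{thm:main}
For every prime power $q$, every $k\geq3$ and every $n\geq s+k$,
Construction~A yields an $(n,M,k-1,k)_q$ code with $M$ as in~\eqref{eq:M}. It
contains a lifted MRD code of size $q^{2(n-k)}$.
\end{thm}

\begin{proof}
Since the $t_i$ are independent, a vector of $X_L$ is determined by its last
component $x$. Hence $v\mapsto x$ is an isomorphism from $X_L$ onto
$P_L^{-1}(\spn{t_3,\ldots,t_k})$. The $t_i$ lie in the image of $P_L$, so
this space has dimension $(k-2)+2=k$. Thus all codewords have dimension $k$.

We now show that any two of them meet in dimension at most one. Within a
level $j\geq3$ this is Lemma~\ref{lem:mrd}. Two cases remain.
\begin{itemize}
\item \emph{Two codewords $X_L,X_{L'}$ with $L\neq L'$.} Every
$v\in X_L\cap X_{L'}$ satisfies
\[
P_L(x)=u_3+\cdots+u_k=P_{L'}(x).
\]
By Lemma~\ref{lem:poly}, $x$ lies in a fixed space of dimension at most one,
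and $x$ determines $v$.

\item \emph{Codewords $X\in\C_j$ and $Y\in\C_i$ with $2\leq j<i\leq k$.} For
each $h>j$, the component $u_h$ of every vector of $X$ lies in a fixed
one-dimensional space $D_h$. Namely, $D_h=\spn{z_j}$ if $j\geq3$, and
$D_h=\spn{t_h}$ if $j=2$. In both cases $D_h\neq\spn{z_i}$ for $h>i$. So
every $v\in X\cap Y$ has
\[
u_h\in D_h\cap\spn{z_i}=\{0\}\quad\text{for }h>i,
\qquad\text{and}\qquad u_i\in D_i.
\]
If also $u_i=0$, then $v\in Y\cap W_i=\{0\}$. Hence $v\mapsto u_i$ embeds
$X\cap Y$ in $D_i$.
\end{itemize}
In particular, the listed codewords are all distinct, and
\[
|\C|=\sum_{j=3}^{k}q^{2\dim W_j}+\Gauss{m}{2}=M.
\]
Finally, $A_k\oplus W_k=V$, so $\C_k$ is a lifted MRD code of size
$q^{2(n-k)}$ in $V$. It has minimum distance exactly $k-1$, and therefore so
does $\C$.
\end{proof}

\begin{cor}\label{cor:main}
For every prime power $q$, every $k\geq3$ and every
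$n\geq\frac{k^2+3k-6}{2}$,
\[
A_q(n,k-1,k)\geq q^{2(n-k)}+\sum_{j=3}^{k-1}q^{2(n-\sum_{i=j}^{k}i)}
+\Gauss{n-\frac{k^2+k-6}{2}}{2}.
\]
\end{cor}

\begin{ex}
Take $q=2$, $k=4$ and $n=11$. Then $F=\F_2(\alpha)$ with
$\alpha^4=\alpha+1$, and we let $z_i=\alpha^{i-1}$. The levels $\C_4$, $\C_3$
and $\C_2$ have $2^{14}$, $2^8$ and $35$ codewords. For
$L=\F_4=\spn{1,\alpha+\alpha^2}$ we have $P_L(x)=x^4+x$, and we may choose
\[
t_3=1=P_L(\alpha),\qquad t_4=\alpha+\alpha^2=P_L(\alpha+\alpha^3).
\]
In coordinates with respect to the $z_i$, the codeword $X_L$ is the row space
of
\[
\left(\begin{array}{cccc|ccc|cccc}
0&1&1&0&0&0&0&0&1&0&1\\
0&0&0&0&1&0&0&0&1&0&0\\
0&0&0&0&0&0&0&1&0&0&0\\
0&0&0&0&0&0&0&0&1&1&0
\end{array}\right).
\]
\end{ex}

\section{Construction for $(n,M,d,2d-1)_q$ Codes}\label{sec:odd}

This section is not needed for Theorem~\ref{thm:main}. It shows that the same
idea gives the exact answer to a related question. We use the following upper
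bound of Heinlein, restated for the injection distance. The case $d=k-1$ is
due to Etzion and Silberstein~\cite{ES13}.

\begin{thm}[\cite{Hei}]\label{thm:upper}
Let $2\leq d\leq k\leq n/2$ and $k<2d$. If an $(n,M,d,k)_q$ code contains a
lifted MRD code of size $q^{(n-k)(k-d+1)}$, then
\[
M\leq q^{(n-k)(k-d+1)}+A_q(n-k,2d-k,d).
\]
\end{thm}

\noindent\textbf{Construction B.}
Let $d\geq2$, $k=2d-1$ and $n\geq2k$. Put $F=\F_{q^{n-k}}$ and fix a
$k$-dimensional subspace $Z$ of $F$. In $Z\times F$ take the code of
Lemma~\ref{lem:mrd} with $A=Z\times\{0\}$, $W=\{0\}\times F$ and $r=d$. For
each $d$-dimensional subspace $L$ of $F$, the space $Z\cap P_L(F)$ has
dimension at least $k-d=d-1$. Choose a $(d-1)$-dimensional subspace $T_L$ of
it, and add the codeword
\[
X_L=\{(P_L(x),x):x\in F,\ P_L(x)\in T_L\}.
\]

\begin{thm}\label{thm:odd}
Let $d\geq2$, $k=2d-1$ and $n\geq2k$. For every prime power $q$, the largest
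size of an $(n,M,d,k)_q$ code containing a lifted MRD code is
\[
q^{d(n-k)}+\Gauss{n-k}{d},
\]
and Construction~B attains it.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}, since
$A_q(n-k,1,d)=\Gauss{n-k}{d}$. In Construction~B we have
$\dim X_L=(d-1)+d=k$. By Lemma~\ref{lem:poly}, $\dim(X_L\cap X_{L'})\leq d-1$
for $L\neq L'$. A codeword of the lifted MRD code meets $W$ trivially, so
projection to $Z$ embeds its intersection with $X_L$ in $T_L$. Hence all
intersections have dimension at most $d-1=k-d$, as required.
\end{proof}

\section{Comparison of Code Sizes}\label{sec:compare}

Whenever the hypotheses of~\cite[Theorem~19]{ST} hold, Construction~A has the
same cardinality as the code given there. For example, both give
$2^{18}+4747$ for $(n,d,k)_q=(13,3,4)_2$, and $2^{28}+1067627$ for
$(19,4,5)_2$.

For $m>\rho:=q^2+q+2$, the constructions of~\cite{ES13,ST} split the last $m$
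coordinates into groups of size $\rho$. They keep only those $L$ whose two
pivots lie in one group, so the last term of~\eqref{eq:M} drops
to\footnote{Corollary~22 in the arXiv version of~\cite{ST} has $q^2+q+1$ in
place of $\rho$ in the exponent. We read this as a misprint, since the
formula for $k=3$ from which it is derived has $\rho$.}
\[
\sum_{i=1}^{\lfloor m/\rho\rfloor}\Gauss{\rho}{2}q^{2(m-\rho i)}.
\]
Construction~A keeps every $L$ and is therefore strictly larger. For $q=2$
the last term rises from $43180$ to $43435$ when $m=9$, and from $172720$ to
$174251$ when $m=10$. We do not claim that these are the largest known codes,
since other methods can do better if no lifted MRD subcode is
required~\cite{AHL,KurzSurvey}.

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have derived the Silberstein--Trautmann bound, for every field size, from
linear algebra and the fact that a nonzero polynomial of degree at most $q$
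has at most $q$ roots. For $k=3$, and more generally for $k=2d-1$, the method
gives codes that are optimal among those containing a lifted MRD code.

For $k\geq4$ and $d=k-1$, Theorem~\ref{thm:upper} leaves room for
$A_q(n-k,k-2,k-1)$ codewords outside the lifted MRD code. A conjecture of
Kurz~\cite{KurzNote} would imply that this number is always attained. Our
argument does not settle this, because the difference of the subspace
polynomials of two $(k-1)$-dimensional spaces can have $q$-degree $k-2$. It
would also be of interest to find a decoding algorithm that uses the fact
that the polynomials $P_L$ all lie in one coset of a Gabidulin code.

\begin{thebibliography}{99}

\bibitem{KK}
R.~K\"otter and F.~R. Kschischang, ``Coding for errors and erasures in random
network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8,
pp.~3579--3591, 2008.

\bibitem{SKK}
D.~Silva, F.~R. Kschischang, and R.~K\"otter, ``A rank-metric approach to
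error control in random network coding,'' \emph{IEEE Trans. Inf. Theory},
vol.~54, no.~9, pp.~3951--3967, 2008.

\bibitem{ES09}
T.~Etzion and N.~Silberstein, ``Error-correcting codes in projective spaces
via rank-metric codes and Ferrers diagrams,'' \emph{IEEE Trans. Inf. Theory},
vol.~55, no.~7, pp.~2909--2919, 2009.

\bibitem{TR}
A.-L. Trautmann and J.~Rosenthal, ``New improvements on the echelon-Ferrers
construction,'' in \emph{Proc. MTNS}, Budapest, 2010, pp.~405--408.

\bibitem{ES13}
T.~Etzion and N.~Silberstein, ``Codes and designs related to lifted MRD
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, pp.~1004--1017,
2013.

\bibitem{ST}
N.~Silberstein and A.-L. Trautmann, ``Subspace codes based on graph
matchings, Ferrers diagrams and pending blocks,'' arXiv:1404.6723, 2014.

\bibitem{KurzSurvey}
S.~Kurz, ``Constructions and bounds for subspace codes,'' arXiv:2112.11766.

\bibitem{Ore}
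O.~Ore, ``On a special class of polynomials,'' \emph{Trans. Amer. Math.
Soc.}, vol.~35, pp.~559--584, 1933.

\bibitem{Del}
P.~Delsarte, ``Bilinear forms over a finite field, with applications to
coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, no.~3,
pp.~226--241, 1978.

\bibitem{Gab}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,''
\emph{Problemy Peredachi Informatsii}, vol.~21, no.~1, pp.~3--16, 1985.

\bibitem{BEGR}
E.~Ben-Sasson, T.~Etzion, A.~Gabizon, and N.~Raviv, ``Subspace polynomials
and cyclic subspace codes,'' arXiv:1404.7739, 2014.

\bibitem{WZ}
A.~Wachter-Zeh, ``Bounds on list decoding of rank-metric codes,''
arXiv:1301.4643, 2013.

\bibitem{AHL}
J.~Ai, T.~Honold, and H.~Liu, ``The expurgation-augmentation method for
constructing good plane subspace codes,'' arXiv:1601.01502, 2016.

\bibitem{Hei}
D.~Heinlein, ``New LMRD bounds for constant dimension codes and improved
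constructions,'' arXiv:1801.04803, 2018.

\bibitem{KurzNote}
S.~Kurz, ``A note on the linkage construction for constant dimension codes,''
arXiv:1906.09780, 2019.

\bibitem{ANT}
G.~N. Alfarano, A.~Neri, and B.~Toesca, ``Combinatorial constructions of
Schubert subspace codes,'' arXiv:2607.07479, 2026.

\end{thebibliography}

\end{document}
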